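\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}

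\begin{document}
\title{Counting unlikely intersections on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a section of an elliptic surface in characteristic $p>3$. Ulmer and Voloch gave an upper bound for the number of points where $P$ is tangent to a local section divisible by $p$. We determine this number asymptotically. If the $j$-invariant is not a $p$-th power and $P$ is not divisible by $p$, it equals $p\chi(P)+O(p^{2/3}H)$, where $\chi(P)>0$ is an explicit invariant and $H$ depends only on the surface. The proof rests on an exact formula valid for all reduction types, on the derivative of the $p$-descent map, and on Stepanov's method. Over the complex numbers, we replace the bound of Ulmer and Voloch for complex Betti leaves by an identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
On an elliptic surface, a tangency between the zero section and a multiple of a section $P$ is an unlikely intersection. Over $\C$, Ulmer and Urz\'ua \cite{UU21} bounded the number of these by placing them among the tangencies of $P$ with the Betti foliation, for which they found an exact formula. (See also \cite{CDMZ,MokNg}.) Ulmer and Voloch \cite{UV} introduced two further classes of tangencies, one in characteristic $p$ and one over $\C$, and proved an upper bound for each. In this paper we turn both bounds into identities. In characteristic $p$ we go on to count the distinct tangencies, and we find that every section has many of them when $p$ is large.

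Let $\CC$ be a smooth projective curve of genus $g$ over an algebraically closed field $k$, let $K=k(\CC)$, and let $E/K$ be an elliptic curve with N\'eron model $\EE$ and zero section $O$. Put $\omega=O^*\Omega^1_{\EE/\CC}$ and $d=\deg\omega$, and let $\delta$ be the number of points of bad reduction. Until Section~\ref{s:complex} we assume
\[\operatorname{char}k=p>3,\qquad j=j(E)\notin K^p,\qquad P\in E(K)\setminus pE(K).\]
The reduction types are arbitrary.

For $t\in\CC$, let $I(P,t)$ be the largest intersection number over $t$ of $P$ with a section $pR$, where $R$ is defined over the completed local ring at $t$. The set of tangencies is
\[T=\{t\in\CC\mid I(P,t)>1\}.\]
It contains every point where $nP$ is tangent to $O$ for some $n$ prime to $p$. Let $A$ be the Hasse invariant, a section of $\omega^{p-1}$, and let $\lambda$ be the Kodaira--Spencer form, a rational section of $\Omega^1_\CC\tensor\omega^{-2}$. Write
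\[h_t=\ord_tA,\qquad \ell_t=\ord_t\lambda,\qquad T_s=\{t\in T\mid\ell_t>0\},\qquad T_o=T\setminus T_s.\]
The main result of \cite{UV} in characteristic $p$ is the inequality
\begin{equation}\label{eq:UV}
|T_o|+p|T_s|\le p(2g-2-d)+(p-1)\delta
\end{equation}
for the universal curve over the Igusa curve $\Ig_1(N)$. For the tangencies between $O$ and prime-to-$p$ multiples of $P$, they prove the same bound whenever $E$ is semistable with component groups of order prime to $p$.

Our first result is an exact formula. It involves a local index $\iota_t$, defined in Section~\ref{s:descent}, and a notion of exceptional point (Definition~\ref{def:exc}). There are no exceptional points on the Igusa curve, and there are none once $p$ is large in terms of $g$ and $\delta$.

\begin{thm}\label{thm:exact}
We have $\iota_t=I(P,t)-1$ unless $t$ is exceptional, in which case $\iota_t>I(P,t)-1$. Moreover,
\[\sum_{t\in\CC}\left(\iota_t+(p-1)\min\Bigl(\iota_t,\ \ell_t+\frac{h_t}{p-1}\Bigr)\right)=p(2g-2-d).\]
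\end{thm}

A formula with multiplicities does not by itself say how many points $T$ has, and this is the subject of our main theorem. Put $f_t=0$ if $E$ is semistable at $t$, and $f_t=\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56$ for the types $II$, $III$, $IV$, $I_m^*$, $IV^*$, $III^*$, $II^*$. Define
\[H=2g-2+\delta-\frac{\deg j}{12},\qquad
\chi(P)=\frac{\deg j}{12}+\sum_{t\in\CC}\max(0,\ \ell_t+f_t-\iota_t).\]
Only bad points and zeroes of $\lambda$ contribute to the sum, and $\deg(j)/12\le\chi(P)\le H$. Let $\Sigma$ be the set of $t\in T$ where $E$ has good supersingular reduction and $\ell_t=0$.

\begin{thm}\label{thm:count}
With an absolute implied constant,
\[|T|=p\,\chi(P)+O(p^{2/3}H).\]
More precisely, $|\Sigma|=O(p^{2/3}H)$ and
\begin{equation}\label{eq:twosided}
p\,\chi(P)-3H\le |T|+|\Sigma|\le p\,\chi(P)+H.
\end{equation}
\end{thm}

Suppose that $E$ is semistable with component groups of order prime to $p$. Then the right side of \eqref{eq:UV} is $pH-\delta$, and $\chi(P)$ is $H$ minus the total ramification of the map $t\mapsto(\EE_t,P(t))$ over the good locus. It follows that $T$ is never empty. If the zeroes of $\lambda$ are simple, then \eqref{eq:UV} is an equality up to $O(p^{2/3}H)$ for \emph{every} $P$ (Corollary~\ref{cor:ss}). On the Igusa curve $\Sigma$ is empty, so \eqref{eq:twosided} estimates $|T|$ itself. These lower bounds concern $T$ and not its torsion part, which can be empty \cite[Thm.~1.7]{UU22}. We do not know whether the error term in Theorem~\ref{thm:count} can be reduced to $O(H)$.

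Now let $k=\C$. In this setting $I(P,t)$ denotes the highest order of contact of $P$ with a complex Betti leaf, and it is generically $2$. Ulmer and Voloch bound the number of $t$ with $I(P,t)\ge3$ outside a finite set $S$.

\begin{thm}\label{thm:complex}
If $k=\C$, $j$ is non-constant, and $P$ has infinite order, then
\[\sum_{t\in\CC}\bigl(I(P,t)-2\bigr)=4g-4-d.\]
\end{thm}

This covers the points of $S$ as well. It also shows that the bound in \cite{UV} needs an extra term when there are additive fibers (Example~\ref{ex:complex}).

\subsection{Methods and earlier work}
As in \cite{UV}, the basic tool is Voloch's $p$-descent map \cite{Voloch90}, in the explicit form due to Broumas \cite{Broumas}. Its local behavior was studied in \cite{Ulmer91}, and our local computation in Section~\ref{s:exact} sharpens and extends \cite[Prop.~3.3]{UV}. To control multiplicities we differentiate the descent map. Buium and Voloch \cite{BV} discovered that this derivative is the reduction of Manin's map, and we prove directly the facts about it that we need. The way we use it is modeled on Igusa's proof \cite{Igusa} that the Hasse polynomial has simple roots. The bound on $\Sigma$ comes from Stepanov's method, applied to solutions of a differential equation in the manner of Heath-Brown \cite{HB}.

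\section{$p$-descent and orders of contact}\label{s:descent}

\subsection{Conventions}
Fix $t\in\CC$. Write $\OO=k[[s]]$ for the completed local ring at $t$ and $K_t$ for its fraction field. Orders of sections of $(\Omega^1_\CC)^a\tensor\omega^b$ are computed using $ds$ and a minimal model $y^2=x^3+a_4x+a_6$, and they extend to the separable closure $K_t^s$. In terms of a model, $\lambda=(a_4/18a_6)\,dj/j$. It is regular at points of good reduction \cite[Lemma~2.1]{UV}. Let $E_n$ be the kernel of reduction modulo $s^n$ on $\EE(\OO)=E(K_t)$, so that $E_0=E(K_t)$. Then
\[I(P,t)=\sup\{n\ge0\mid P\in pE(K_t)+E_n\}.\]

If the reduction is additive, let $e\in\{2,3,4,6\}$ be the denominator of $f=f_t$ and put $L=K_t(s^{1/e})$. The substitution $x=s^{2f}x_1$, $y=s^{3f}y_1$ gives a semistable minimal model over $L$. A subscript $L$ marks quantities computed from this model and the normalized valuation of $L$. For a section $\phi$ of $(\Omega^1_\CC)^a\tensor\omega^b$ we have
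\begin{equation}\label{eq:bc}
\ord_t\phi+a-bf_t=(\ord_L\phi+a)/e.
\end{equation}
The degree of the discriminant gives $\sum_tf_t=d-\deg(j)/12$.

\subsection{The descent map as a norm}
Let $F:E\to E^{(p)}$ and $V:E^{(p)}\to E$ be Frobenius and Verschiebung. Since $E$ is ordinary, $V$ is separable. Let $Q_0$ generate its kernel. For $Q\in E^{(p)}(K^s)$ or $E^{(p)}(K_t^s)$, set
\[\eta(Q)=\frac{dx(Q)}{2y(Q)},\qquad\theta(Q)=A\,\eta(Q).\]
Here $\eta(Q)$ means the pull-back of the invariant differential, so it makes sense for all $Q$. Because $d$ kills the coefficients of $E^{(p)}$ and of its group law, $\eta$ is a homomorphism, with values in $\Omega^1_\CC\tensor\omega^{-p}$. It vanishes exactly when the coordinates of $Q$ are $p$-th powers, that is, on the image of $F$. Define
\[\NN=\prod_{VQ=P}\theta(Q),\qquad \iota_t=\max_{VQ=P}\ord_t\theta(Q).\]
By Galois invariance, $\NN$ is a rational section of $(\Omega^1_\CC\tensor\omega^{-1})^p$ on $\CC$. In the notation of \cite[\S3.2]{UV}, it is $\lambda^p\mu(P)$. Replacing $P$ by $P-pR$ with $R\in E(K_t)$ replaces $Q$ by $Q-FR$, so it does not change the values $\theta(Q)$.

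For a Tate curve $K_t^\times/q^\Z$ with its canonical differential, $A=1$ and $\lambda=dq/q$. The curve $E^{(p)}$ has parameter $q^p$, and $V$ is induced by the identity. If $P$ is the class of $u$, then the values of $\theta$ on $V^{-1}(P)$ are
\begin{equation}\label{eq:tate}
\frac{du}u+a\frac{dq}q,\qquad a\in\F_p.
\end{equation}

\begin{lemma}\label{lemma:norm}
Put $\theta_0=\theta(Q_0)$ and $\rho_t=\ell_t+h_t/(p-1)$. Then $\theta_0^{p-1}=A\lambda^{p-1}$, the section $\NN$ is non-zero, and
\[\ord_t\NN=\iota_t+(p-1)\min(\iota_t,\rho_t).\]
\end{lemma}

\begin{proof}
The first identity, which is due to Broumas, may be checked in an extension of one completion of $K$. We choose a pole of $j$, where $E$ becomes a Tate curve and the identity is clear. Thus $\ord_t\theta_0=\rho_t$.

Since $\theta_0\neq0$, at most one $Q\in V^{-1}(P)$ has $\theta(Q)=0$. Such a $Q$ would be $K$-rational, so it would lie in $FE(K)$, and $P$ would lie in $pE(K)$. Hence $\NN\ne0$.

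Choose $Q$ with $\ord_t\theta(Q)=\iota_t$. The other factors of $\NN$ are $\theta(Q)+a\theta_0$ with $a\in\F_p^\times$. They have order $\rho_t$ if $\rho_t<\iota_t$. Otherwise they have order $\iota_t$, by maximality.
\end{proof}

\subsection{Formal groups}
Suppose that $E$ has good reduction at $t$. Write $h=h_t$ and $\partial=d/ds$, and trivialize $\Omega^1_\CC$ by $ds$. Let $z$ and $w$ be the standard parameters on the formal groups of $E$ and $E^{(p)}$. The invariant differential of $E$ is $\Omega(z)\,dz$ with $\Omega\in1+z\OO[[z]]$. Write $V(w)=\sum_{i\ge1}\gamma_iw^i$. Pulling back the invariant differential by $V$ gives
\[\Omega(V(w))V'(w)=A\,\Omega^{(p)}(w),\]
so $V'=AY$ with $Y\in1+w\OO[[w]]$. In particular $\gamma_1=A$, and $A$ divides $\gamma_i$ for $i<p$. If $h>0$, then $\gamma_p$ is a unit.

Let $V^\partial$ be the series obtained by applying $\partial$ to the coefficients of $V$. If $Q$ has parameter $w$ and $z=V(w)$ lies in $\OO$, then
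\begin{equation}\label{eq:formal}
\theta(Q)=\Omega(z)V'(w)\,\partial w=\Omega(z)\bigl(\partial z-V^\partial(w)\bigr).
\end{equation}

We need two more facts. First, for integers $r\ge\max(1,h/(p-1))$,
\begin{equation}\label{eq:onto}
V(s^r\OO)=s^{r+h}\OO.
\end{equation}
Indeed, $V(s^rX)/s^{r+h}$ is integral and reduces to $aX+cX^p$ with $a\neq0$, so Hensel's lemma applies.

Second, for $Q\in E^{(p)}(K_t)$,
\begin{equation}\label{eq:level}
\ord_t\eta(Q)+1=\sup\{r\mid Q\in FE(K_t)+E^{(p)}_r\}.
\end{equation}
To see this, note that $F$ is onto on the special fiber, so we may subtract an element of $FE(K_t)$ and move $Q$ into the formal group. If $p$ divides $r=\ord w$, a further subtraction increases $r$. If it does not, then $\ord\eta(Q)=r-1$, which prevents any increase. The same argument in the multiplicative group shows that $\ord(du/u)+1$ is the supremum of the $r$ with $u\in K_t^{\times p}U_r$, where $U_0=K_t^\times$ and $U_r=1+s^r\OO$ for $r\geq1$.

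\section{An exact formula}\label{s:exact}

\begin{defn}\label{def:exc}
A point $t$ of good reduction is \emph{exceptional} if
\[p\mid I(P,t)\quad\text{and}\quad(p-1)I(P,t)<p\,h_t.\]
A point of additive reduction is exceptional if $E$ has good reduction over $L$ and these conditions hold over $L$. No other point is exceptional.
\end{defn}

At an exceptional point we must have $h_t\ge p$, or $h_L\ge p$ in the additive case.

\begin{prop}\label{prop:local}
For every $t$, the number $I(P,t)$ is finite and $\iota_t\ge I(P,t)-1$. Equality holds if and only if $t$ is not exceptional.
\end{prop}

\begin{proof}
At a point of multiplicative reduction, $E_r$ is the image of $U_r$. The result then follows from \eqref{eq:tate} and the last sentence of Section~\ref{s:descent}.

Next suppose that the reduction is good. After subtracting an element of $pE(K_t)$, we may assume that $P$ lies in the formal group, with parameter $z$ of order $n\ge1$. If $(p-1)n\ge ph$, then \eqref{eq:onto} provides a $K_t$-rational $Q\in V^{-1}(P)$ with $\ord w\ge n-h$, and so $\ord\theta(Q)\ge n-1$. Since $\iota_t$ is finite, this bounds $n$. Hence $I(P,t)$ is finite, and we now arrange that $n=I(P,t)$.

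Suppose that $(p-1)n\ge ph$. We have just seen that $\iota_t\ge n-1$. Assume that $\iota_t>n-1$. We claim that some $K_t$-rational $Q$ has $\ord\theta(Q)>n-1$. If a point realizing $\iota_t$ is not rational, then comparing it with a conjugate gives $\rho_t\ge\iota_t$. In that case all $p$ points realize $\iota_t$, including the rational one found above. This proves the claim. For such a $Q$, \eqref{eq:level} gives $Q\in FE(K_t)+E^{(p)}_{n-h+1}$. By \eqref{eq:onto}, $P\in pE(K_t)+E_{n+1}$, a contradiction. Thus $\iota_t=n-1$.

Suppose instead that $(p-1)n<ph$. The Newton polygon of $V(w)-z$ shows that all $p$ points $Q$ have $\ord w=n/p$. The terms of $V^\partial(w)$ of degree less than $p$ have order at least $h-1+n/p>n-1$, and the others have order at least $n$. By \eqref{eq:formal}, $\ord\theta(Q)$ equals $n-1$ if $p\nmid n$ and exceeds $n-1$ if $p\mid n$. This settles the case of good reduction.

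Finally, suppose that the reduction is additive. By \eqref{eq:bc} we have $\iota_L+1=e(\iota_t+1+f)$, so it suffices to prove that
\begin{equation}\label{eq:IL}
I_L=e\bigl(I(P,t)+f\bigr).
\end{equation}
Let $E^0\subset E(K_t)$ be the subgroup of points meeting the identity component. For $r\ge1$, the group $E(L)_r$ is uniquely divisible by $12$, and hence so is its group of Galois invariants. The latter is therefore contained in $E^0$. It is defined by the condition $\ord_tx\le2f-2r/e$, so
\[E(K_t)\cap E(L)_r=E^0\cap E_n,\qquad n=\lceil r/e-f\rceil\ge0.\]
Since $p\nmid e$, taking traces shows that $P\in pE(L)+E(L)_r$ if and only if $P\in pE(K_t)+(E^0\cap E_n)$. The component group has order prime to $p$, so this holds if and only if $I(P,t)\ge n$. This proves \eqref{eq:IL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The first assertion is Proposition~\ref{prop:local}. For the second, sum the formula of Lemma~\ref{lemma:norm} over $t$ and use that $(\Omega^1_\CC\tensor\omega^{-1})^p$ has degree $p(2g-2-d)$.
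\end{proof}

\begin{example}[Igusa curves]\label{ex:igusa}
Let $E$ be the universal curve over $\Ig_1(N)$, with $N>3$ prime to $p$, and let $\sigma$ be the number of supersingular points. As recalled in \cite[\S2]{UV}, $E$ is semistable with component groups of order prime to $p$, and
\[d=\sigma,\qquad2g-2=p\sigma-\delta.\]
The pair $(h_t,\ell_t)$ is $(p-1,p-2)$ at supersingular points, $(0,-1)$ at cusps, and $(0,0)$ elsewhere. No point is exceptional, so Theorem~\ref{thm:exact} becomes
\[\sum_{t\text{ not s.s.}}\bigl(I(P,t)-1\bigr)
+\sum_{t\text{ s.s.}}\min\bigl(p(I(P,t)-1),\ I(P,t)+p(p-2)\bigr)=p(p-1)\sigma-\delta.\]
A point of $T_o$ contributes at least $1$ and a point of $T_s$ at least $p$, which recovers \eqref{eq:UV}.
\end{example}

\section{Counting tangencies}\label{s:count}

In this section we prove \eqref{eq:twosided}. For a section $\phi$ of $(\Omega^1_\CC)^a\tensor\omega^b$, put
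\[\ord^*_t\phi=\begin{cases}\ord_t\phi&\text{if $t$ is good,}\\ \ord_t\phi+a-bf_t&\text{if $t$ is bad.}\end{cases}\]
If $\phi$ is a non-zero rational section, then
\begin{equation}\label{eq:degree}
\sum_t\ord_t^*\phi=a(2g-2+\delta)+b\deg(j)/12.
\end{equation}
Write $\kappa_t=\ord^*_t\lambda$, $h_t^*=\ord_t^*A$, and $\iota_t^*=\max_Q\ord_t^*\theta(Q)$. By Proposition~\ref{prop:local}, $\iota_t^*\ge0$ for all $t$, and $\iota_t^*\ge1$ for $t\in T$.

Since $\NN$ is a section of the $p$-th power of a line bundle, $d\NN$ is well defined. We define a rational section $W$ of $(\Omega^1_\CC\tensor\omega^{-1})^3$ by
\begin{equation}\label{eq:W}
d\NN=-A\lambda^{p-2}W.
\end{equation}
The line bundle containing $W$ has degree independent of $p$, and this is what limits the multiple zeroes of $\NN$.

\begin{prop}\label{prop:W}
The section $W$ is non-zero, and $\kappa_t$, $h_t^*$, and $\ord_t^*W$ are non-negative for all $t$. Moreover, $h_t^*\le\kappa_t+1$ if $t$ is good, and $h_t^*\le\kappa_t$ if $t$ is bad.
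\end{prop}

\begin{proof}
Choose $Q\in V^{-1}(P)$ and put $\theta=\theta(Q)$ and $\zeta=\theta/\theta_0$. Then $\NN=\theta_0^p(\zeta^p-\zeta)$, so in any local trivialization
\begin{equation}\label{eq:dN}
d\NN=-\theta_0^p\,d\zeta=-\theta_0^{p-2}(\theta_0\,d\theta-\theta\,d\theta_0).
\end{equation}
Suppose that $d\zeta=0$. Pass to a local field over which $E$ is a Tate curve. There we may assume $du/u=\zeta\,dq/q$, and $\zeta$ is a $p$-th power. The Cartier operator gives $du/u=\zeta^{1/p}dq/q$. Hence $\zeta^p=\zeta$ and $\NN=0$, contrary to Lemma~\ref{lemma:norm}. Thus $W\neq0$.

At a good ordinary point, $V$ is \'etale, so $\theta$ and $\theta_0$ lie in $\OO$. At a multiplicative point the same holds, by \eqref{eq:tate}, if we trivialize differentials by $ds/s$. In both cases $h^*_t=0$ and $\ord_t^*\theta_0=\kappa_t\ge0$, and \eqref{eq:dN} gives $\ord_t^*W\ge0$.

Now let $t$ be good and supersingular. We may assume that $P$ lies in the formal group, and then so does $Q$. By \eqref{eq:formal}, $\theta$ is integral. Differentiating \eqref{eq:formal} and using $V'=AY$, we obtain
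\[\partial\theta+\frac{\partial A}{A}\theta
=\left(\frac{\partial(\Omega(z))}{\Omega(z)}-\frac{Y^\partial(w)}{Y(w)}\right)\theta
+\Omega(z)\bigl(\partial^2z-V^{\partial\partial}(w)\bigr).\]
The right side is integral. The same formula applies to $Q_0$, for which $z=0$ and the parameter $w_0$ has order $h_t/(p-1)$. In that case both $\theta_0=-V^\partial(w_0)$ and the right side are divisible by $w_0$. Therefore
\[\theta_0\,\partial\theta-\theta\,\partial\theta_0
=\theta_0\Bigl(\partial\theta+\frac{\partial A}A\theta\Bigr)-\theta\Bigl(\partial\theta_0+\frac{\partial A}A\theta_0\Bigr)\]
is divisible by $w_0$. By \eqref{eq:dN},
\[\ord_td\NN\ge(p-2)\rho_t+\frac{h_t}{p-1}=(p-2)\ell_t+h_t,\]
which says that $\ord_tW\ge0$. Also, every term of $V^\partial(w_0)$ has order at least $h_t-1+h_t/(p-1)$, so $\ell_t\ge h_t-1$.

At an additive point, the assertions follow from those over $L$ by \eqref{eq:bc}.
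\end{proof}

\begin{proof}[Proof of \eqref{eq:twosided}]
Put $b_t=\min(\iota_t^*,\kappa_t)\ge0$. By \eqref{eq:degree},
\[\sum_t\kappa_t=H-\frac{\deg j}{12},\qquad\sum_t\ord^*_t\NN=pH,\qquad\sum_t\ord_t^*W=3H.\]
Since $\kappa_t-\iota_t^*=\ell_t+f_t-\iota_t$, we have
\begin{equation}\label{eq:chi}
\chi(P)=H-\sum_tb_t.
\end{equation}
Put $c_t=\ord_t^*\NN-pb_t$, so that $\sum_tc_t=p\chi(P)$. Lemma~\ref{lemma:norm} reads
\[\ord_t^*\NN=\iota_t^*+(p-1)\min\Bigl(\iota_t^*,\ \kappa_t+\frac{h_t^*}{p-1}\Bigr).\]
Thus $c_t\ge\iota_t^*-b_t\ge0$, and $c_t=0$ if $\iota_t^*\le\kappa_t$.

Let $\wt(t)$ be $2$ on $\Sigma$, $1$ on $T\setminus\Sigma$, and $0$ elsewhere. We claim that
\begin{equation}\label{eq:key}
\wt(t)-b_t\le c_t\le\wt(t)+\ord_t^*W.
\end{equation}
For $t\in\Sigma$ we have $h_t=1$ and $c_t=\iota_t+1\ge2$. At other points the left inequality follows from $c_t\ge\iota_t^*-b_t$.

For the right inequality we may assume that $\iota_t^*>\kappa_t$, so that $b_t=\kappa_t$. If $t$ is bad, then $\ord_t^*d\NN\ge\ord_t^*\NN$. By \eqref{eq:W} and Proposition~\ref{prop:W},
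\[c_t\le\ord_t^*W+h_t^*-2\kappa_t\le\ord^*_tW.\]
If $t$ is good, then $\iota_t>0$. This forces $t\in T$, because $I(P,t)=1$ would give $\iota_t=0$. From $\ord_td\NN\ge\ord_t\NN-1$ we get
\[c_t\le\ord_tW+h_t-2\ell_t+1.\]
Since $h_t\le\ell_t+1$, the quantity $h_t-2\ell_t+1$ is at most $1$ if $\ell_t\ge1$, and it equals $\wt(t)$ if $\ell_t=0$. This proves \eqref{eq:key}.

Summing over $t$ and using $\sum_t b_t\le H$ gives \eqref{eq:twosided}.
\end{proof}

\begin{rem}
At an exceptional point, $p\le h_t\le\kappa_t+1$ in the good case, and $p\le h_L\le6\kappa_t$ in the additive case. Now $\kappa_t\le H$, and $2H\ge2g-2+\delta\ge1$. So there are no exceptional points when $p>6H$.
\end{rem}

\begin{rem}
At a good point, $b_t$ has a simple geometric meaning. Choose a model over $\OO$ with discriminant $1$. Then $da_4=6a_6\lambda$ and $da_6=-\frac43a_4^2\lambda$, so modulo $s^{\ell_t}$ the coefficients of $E$ and of $V$ are killed by $d$. It follows that $\theta(Q)\equiv P^*(dx/2y)$ modulo $s^{\ell_t}$. Thus $b_t$ is the order of vanishing of the differential of the moduli map $t\mapsto(\EE_t,P(t))$.
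\end{rem}

The last assertion of the next result uses the bound on $\Sigma$, which is proved in Section~\ref{s:ss}.

\begin{cor}\label{cor:ss}
Suppose that $E$ is semistable with component groups of order prime to $p$. Then $T$ is non-empty. If $T_s$ is empty, then
\[|T|+|\Sigma|\ge(p-3)(2g-2-d+\delta).\]
If the zeroes of $\lambda$ are simple, then
\[|T_o|+p|T_s|=p(2g-2-d+\delta)+O(p^{2/3}H).\]
\end{cor}

\begin{proof}
Here $H=2g-2-d+\delta>0$, and $\kappa_t=0$ at bad points. Hence $b_t>0$ exactly when $t\in T_s$. If $T_s$ is empty, then $\chi(P)=H$, and \eqref{eq:twosided} gives the first two assertions. If the zeroes of $\lambda$ are simple, then $\chi(P)=H-|T_s|$, and we apply Theorem~\ref{thm:count}.
\end{proof}

\begin{example}[Igusa curves, continued]
In Example~\ref{ex:igusa}, $\Sigma$ is empty and $H=(p-1)\sigma$. So \eqref{eq:twosided} gives
\[-3(p-1)\sigma\le|T|-p\sum_{t\text{ s.s.}}\max\bigl(1,\ p-I(P,t)\bigr)\le(p-1)\sigma.\]
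For instance, if $T$ contains no supersingular point, then
\[(p-1)(p-3)\sigma\le|T|\le p(p-1)\sigma-\delta.\]
\end{example}

\begin{example}
The lower bound in \eqref{eq:twosided} is attained. The universal curve of level $4$ has $g=0$, $d=2$, and six fibers of type $I_4$, so $H=\chi(P)=2$. It has points of infinite order when $p\equiv3\pmod4$, by \cite{Shioda}. At each cusp, the proof above gives $1\le I(P,t)=c_t\le\ord_t^*W$. Since $\sum_t\ord_t^*W=6$, these are all equalities, and $W$ has no other zeroes. By \eqref{eq:key}, every $P\notin pE(K)$ satisfies $|T|+|\Sigma|=2p-6$.
\end{example}

\section{Supersingular tangencies}\label{s:ss}

There are about $pd$ supersingular points, so a priori $\Sigma$ could be comparable to the main term. The following result completes the proof of Theorem~\ref{thm:count}.

\begin{prop}\label{prop:stepanov}
We have $|\Sigma|=O(p^{2/3}H)$, with an absolute implied constant.
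\end{prop}

\subsection{A differential system}
The extension $K(E[4])/K$ is tame of degree at most $48$ and is unramified at good points. Passing to it multiplies $H$ by at most $48$, preserves $\NN\ne0$, and does not decrease $|\Sigma|$. We may therefore assume that $E$ is semistable and has the form
\[y^2=x(x-1)(x-\xi),\qquad\xi\in K\setminus K^p.\]
Then $\deg\xi=2d$ and $1\le d\le H$, and $g$ and $\delta$ are $O(H)$. We trivialize $\omega$ by $dx/2y$, which has $d$ zeroes, all at poles of $\xi$. A prime denotes $d/d\xi$.

By \cite{Igusa} (see also \cite[Thm.~V.4.1]{Silverman}), $A$ is a polynomial in $\xi$ of degree $(p-1)/2$. Its roots are simple, $A(0)\ne0$, and
\[A''=r_0A+r_1A',\qquad r_0=\frac1{4\xi(1-\xi)},\qquad r_1=-\frac{1-2\xi}{\xi(1-\xi)}.\]
Put $\mu=\NN/\lambda^p\in K^\times$. Since $\ord^*_t\NN\ge0$ for all $t$, the function $\mu$ has at most $p(\sum\kappa_t+d)=pH$ poles. By \eqref{eq:W},
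\[\mu'=r_2A,\qquad r_2=-W/(\lambda^2\,d\xi),\]
and Proposition~\ref{prop:W} shows that $r_2$ has $O(H)$ poles. At each point of $\Sigma$, both $A$ and $\mu$ vanish and $A'$ is a unit.

Extend $d/d\xi$ to a derivation $\DD$ of $K[X,Y,Z]$ by
\[\DD X=Y,\qquad\DD Y=r_0X+r_1Y,\qquad\DD Z=r_2X.\]
Then $\Phi(A,A',\mu)'=(\DD\Phi)(A,A',\mu)$ for every polynomial $\Phi$. The derivation $\DD$ preserves the degree of a form and does not raise its degree in $Z$.

Let $B_0$ be an effective divisor of degree $O(H)$, and at least $g$, which dominates the divisor of zeroes of $d\xi$ and the polar divisors of $\xi,r_0,r_1,r_2$. Put $B=2B_0$ and $\beta=\deg B$. Thus $2g\le\beta\le C_1H$ with $C_1$ absolute. Write $L(D)$ for the Riemann--Roch space of a divisor $D$. If $\Phi$ has coefficients in $L(iB)$, then $\DD\Phi$ has coefficients in $L((i+1)B)$.

The height of a non-zero polynomial $\Phi$ over $K$ is
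\[\hgt\Phi=-\sum_t\min_c\ord_tc,\]
where $c$ runs through the coefficients. It is non-negative, and it is additive in products by Gauss's lemma. If the coefficients lie in $L(D)$, then $\hgt\Phi\le\deg D$. If one coefficient is $1$, then they all lie in $L(D)$ for an effective $D$ of degree $\hgt\Phi$.

\begin{lemma}\label{lemma:binary}
Let $\Psi\in K[X,Y]$ be a non-zero form. Suppose either that $\Psi(A,A')=0$, or that $0<\deg\Psi<p$ and $\DD\Psi\in K\Psi$. Then $\hgt\Psi\ge(p-1)d$.
\end{lemma}

\begin{proof}
The form $A'X-AY$ has height $\deg(A'/A)=(p-1)d$, so it is enough to show that it divides $\Psi$. This is clear in the first case.

In the second case, $\Psi$ splits over $K^s$ into linear factors of multiplicity less than $p$, and each factor $\Lambda$ satisfies $\DD\Lambda\in K^s\Lambda$. This excludes $\Lambda=X$. For $\Lambda=Y-yX$ it says that
\[y'+y^2=r_1y+r_0.\]
One solution is $A'/A$. If $A'/A+1/\psi$ were another, we would have $(\psi/\Pi)'=1/\Pi$, where $\Pi=\xi(1-\xi)A^2$. Then $d\xi/\Pi$ would be exact in a separable extension of $k(\xi)$, so it would be killed by the Cartier operator. This is impossible, because it has non-zero residue at $\xi=0$.
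\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stepanov}]
Let $c>0$ be a small absolute constant, and put
\[u=\lfloor c\,p^{1/3}(d/H)^{2/3}\rfloor.\]
If $u=0$, the trivial bound $|\Sigma|\le pd$ gives $|\Sigma|\le c^{-1}p^{2/3}H$. So assume that $u\ge1$, and put
\[n=\lceil12uH/d\rceil,\qquad m=\lfloor nu/12\rfloor.\]
Then $n\ge12u$, $nd\le13uH$, $n\le24m$, and
\[\frac{u^2H}{2d}\le m\le\frac{2u^2H}d.\]
In particular $m\le2c^2p^{2/3}$ and $um\beta\le2C_1c^3pd$. We fix $c$ small enough that
\begin{equation}\label{eq:params}
m\le p^{2/3},\qquad n<p,\qquad4um\beta<(p-1)d.
\end{equation}

Consider the forms $\Phi$ of degree $n$, of degree at most $u$ in $Z$, with coefficients in $L(mB)$. There are more than $nu/2$ admissible monomials, and $\dim L(mB)\ge m\beta/2$. So these forms make up a $k$-vector space of dimension greater than $3m^2\beta$. For $0\le i<m$, the coefficient of $Y^n$ in $\DD^i\Phi$ lies in $L(2mB)$, which has dimension at most $3m\beta$. Hence there is a non-zero $\Phi$ for which these $m$ coefficients all vanish.

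Put $\varphi=\Phi(A,A',\mu)$. At a point $t\in\Sigma$ outside $B$, the function $\xi-\xi(t)$ is a uniformizer, and the derivatives of $\varphi$ of orders $0,\dots,m-1$ vanish. Since $m\le p$, it follows that $\ord_t\varphi\ge m$. On the other hand, $\varphi$ has at most $m\beta+npd+upH$ poles. If $\varphi\ne0$, we conclude that
\[|\Sigma|\le2\beta+\frac{14\,upH}{m}\le2\beta+\frac{28\,pd}u=O(p^{2/3}H).\]

It remains to treat the case $\varphi=0$. Let $G$ be an irreducible factor of $\Phi$ with $G(A,A',\mu)=0$. Then $\hgt G\le m\beta$. By Lemma~\ref{lemma:binary} and \eqref{eq:params}, the degree $v$ of $G$ in $Z$ satisfies $1\le v\le u$. Scale $G$ so that one coefficient is $1$. Its coefficients then lie in $L(D)$ for an effective $D$ with $\deg D\le m\beta$, and those of $\DD G$ lie in $L(2D+B)$.

Suppose that $G$ does not divide $\DD G$. Take their resultant in $Z$, treating both as polynomials of formal degree $v$. It is a non-zero form in $X$ and $Y$ which vanishes at $(A,A')$, and its height is at most $4um\beta$. This contradicts Lemma~\ref{lemma:binary} and \eqref{eq:params}. Therefore $\DD G=\gamma G$ with $\gamma\in K$.

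Write $G=G_0Z^v+G_1Z^{v-1}+\cdots$ with forms $G_i\in K[X,Y]$. Then $\DD G_0=\gamma G_0$ and $\hgt G_0\le m\beta$, so Lemma~\ref{lemma:binary} forces $G_0\in K$. We rescale so that $G_0=1$ and choose $D$ anew. Now $\gamma=0$, the form $G_1$ is linear, and $\DD G_1=-vr_2X$. Thus $Z_1=Z+G_1/v$ satisfies $\DD Z_1=0$.

Expand $G=\sum_i\Psi_iZ_1^{v-i}$, where $\Psi_i\in K[X,Y]$ is a form of degree $i$. Each $\Psi_i$ is killed by $\DD$ and has coefficients in $L((v+1)D)$. By Lemma~\ref{lemma:binary} and \eqref{eq:params}, $\Psi_i=0$ for $i>0$. Hence $G=Z_1^v$, and
\[\mu=\alpha_1A+\alpha_2A',\qquad\alpha_1,\alpha_2\in L(D),\]
where $Z_1=Z-\alpha_1X-\alpha_2Y$. If $\alpha_2$ were zero, the coefficient of $Y$ in $\DD Z_1=0$ would give $\alpha_1=0$, and so $\mu=0$. Thus $\alpha_2\ne0$. Every point of $\Sigma$ outside $D$ is a zero of $\alpha_2$, so
\[|\Sigma|\le2\deg D\le2m\beta=O(p^{2/3}H).\qedhere\]
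\end{proof}

\section{An exact formula for complex Betti leaves}\label{s:complex}

We now take $k=\C$, with $j$ non-constant and $P$ of infinite order. We recall the definitions from \cite[\S4]{UV}. Replace $P$ by a multiple which meets the identity component of every fiber. Near $t$, write the fibers as $\C/(\Z\tau+\Z)$, and lift $P$ to $w=\phi w_0$, where $w_0$ generates $\omega^{-1}$ and $\phi$ is holomorphic. We may take $w_0=1$ at semistable points. Then
\[I(P,t)=\begin{cases}
\max_{a,b\in\C}\ord_t(\phi-a\tau-b)&\text{if $t$ is good,}\\
\ord_t(\phi-\phi(t))&\text{if $t$ is multiplicative,}\\
\ord_t\phi&\text{if $t$ is additive.}
\end{cases}\]
Manin's map is
\[\MM(P)=\frac{d^2w}{d\tau^2}\,(d\tau)^2,\]
a meromorphic section of $(\Omega^1_\CC)^2\tensor\omega^{-1}$. It is non-zero by Manin's theorem of the kernel \cite{Manin}. Theorem~\ref{thm:complex} follows by taking degrees in the next result, which is proved in \cite[Prop.~4.7]{UV} for $t\notin S$. Here $S$ consists of the bad points and the good points where $d\tau$ vanishes.

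\begin{prop}
For every $t\in\CC$, we have $\ord_t\MM(P)=I(P,t)-2$.
\end{prop}

\begin{proof}
Let $s$ be a local coordinate at $t$, and put $\partial=s\,d/ds$. Then
\[\MM(P)=\Bigl(\partial^2w-\frac{\partial^2\tau}{\partial\tau}\,\partial w\Bigr)\Bigl(\frac{ds}s\Bigr)^2.\]
Suppose that $\partial\tau$ and $w$ are equal to $s^\kappa$ and $s^\nu$ times units holomorphic in a root of $s$. Then the first factor on the right is $(\nu(\nu-\kappa)+o(1))\,w$. Provided that $\nu\ne0$ and $\nu\ne\kappa$, we obtain
\[\ord_t\MM(P)=\ord_t(w/w_0)-2.\]
We are free to subtract $a\tau+b$ from $w$ before applying this.

At a good point, subtract the $a\tau+b$ that realizes $I(P,t)$. Then $\nu=I(P,t)\ge1$. Also $\nu\ne\kappa$, since otherwise a multiple of $\tau-\tau(t)$ would cancel the leading term.

At a multiplicative point, subtract $\phi(t)$. Then $\nu=I(P,t)\ge1$ and $\kappa=0$.

At an additive point, the table of local invariants in \cite[\S2]{UU21} shows that $w_0$ is $s^{f_t}$ times a unit and that $\kappa\equiv2f_t\pmod\Z$. Thus $\nu=I(P,t)+f_t$. Since $f_t\notin\Z$, neither $\nu$ nor $\nu-\kappa$ is an integer, so both are non-zero.
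\end{proof}

In particular, the obstruction at points of $S$ described in \cite[Rem.~4.8]{UV} does not arise: the term of $w$ that is proportional to $\tau$ is killed by $\MM$.

\begin{cor}
Let $\delta_a$ be the number of additive fibers. Then
\[\sum_{t\,:\,I(P,t)\ge3}\bigl(I(P,t)-2\bigr)\le4g-4-d+|S|+\delta_a,\]
where the sum includes the points of $S$.
\end{cor}

\begin{proof}
We have $I(P,t)\ge2$ outside $S$, $I(P,t)\ge1$ at the semistable points of $S$, and $I(P,t)\ge0$ at additive points. Now apply Theorem~\ref{thm:complex}.
\end{proof}

\begin{example}\label{ex:complex}
For semistable $E$ the corollary strengthens \cite[Cor.~4.9]{UV}. In general the term $\delta_a$, which is absent there, cannot be dropped. Take
\[y^2=x^3+tx+1,\qquad P=(0,1)\]
over $\C(t)$. There are three fibers of type $I_1$ and one of type $III^*$ at infinity. Since $j=6912t^3/(4t^3+27)$, these four points make up $S$. Thus $4g-4-d+|S|=-1$.

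The point $2P$ has $x$-coordinate $t^2/4$, so it specializes at infinity to a non-zero point of the additive group. Hence $P$ has infinite order and $I(P,\infty)=0$. Theorem~\ref{thm:complex} then forces $I(P,t)=1$ at the three nodal fibers and $I(P,t)=2$ at every good point.
\end{example}

\end{document}
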